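\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{idefi}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\NN}{\mathbf{N}}
\newcommand*{\QQ}{\mathbf{Q}}
\newcommand*{\GL}{\mathbf{GL}}
\newcommand*{\se}{\subseteq}
\newcommand*{\fhi}{\varphi}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\wt}{\widetilde}
\newcommand*{\wh}{\widehat}
\newcommand*{\fg}{\mathfrak g}
\newcommand*{\fk}{\mathfrak k}
\newcommand*{\sP}{\mathscr P}
\newcommand*{\sU}{\mathscr U}
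\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Mat}{Mat}

\title[Analytically generated groups]{Analytically generated groups are countably representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group acts faithfully on a countable set as soon as it is generated by countably many finite-dimensional families whose relations are real analytic. This extends the Monod--Thom solution of Ulam's problem from Lie groups to a large class of infinite-dimensional groups. The statement fails for smooth families.

For Lie groups, and for all locally compact second countable groups, we show that Ulam's problem has a functorial solution.
\end{abstract}

\maketitle

\section{Introduction}
Call a group \textbf{countably representable} when it is isomorphic to a subgroup of $\Sym(\NN)$. This amounts to having a sequence of subgroups of countable index with trivial intersection. Ulam asked whether Lie groups have this property~\cite[II.7]{Ulam}. Monod and Thom~\cite{MT} recently proved that they do, and hence that all locally compact second countable groups do. We show here that one needs neither finite dimension nor local compactness, but only that the relations of the group are analytic.

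Analytic always means real analytic. Unless specified otherwise, manifolds and Lie groups are finite-dimensional and second countable. A subset $Z$ of an analytic manifold is \emph{analytic} if, near every point of the manifold, it is the common zero set of some family of analytic functions.

\begin{idefi}
A group $G$ is \textbf{analytically generated} if there are countably many maps $p_i\colon M_i\to G$, defined on analytic manifolds, whose images generate $G$ and such that each \emph{relation set}
\[
\big\{(x_1,\ldots,x_k) : p_{i_1}(x_1)^{\epsilon_1}\cdots p_{i_k}(x_k)^{\epsilon_k}=1\big\}\qquad(\epsilon_j=\pm1)
\]
is an analytic subset of $M_{i_1}\times\cdots\times M_{i_k}$.
\end{idefi}

No topology on $G$ is involved. Any Lie group is an example, with the identity as the only map $p_i$.

\begin{ithm}\label{thm:main}
Every analytically generated group $G$ is countably representable. Moreover, any action of a countable subgroup of $G$ on a countable set $X$ extends to a faithful action of $G$ on a countable set containing $X$.
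\end{ithm}

Here are some infinite-dimensional cases.

\begin{icor}\label{cor:examples}
The following groups are countably representable, and so are their quotients by countable normal subgroups:
\begin{enumerate}[label=\normalfont(\roman*)]
\item any subgroup of a Banach--Lie group generated by countably many analytic curves, for instance by countably many one-parameter subgroups;
\item any group of diffeomorphisms of a connected analytic manifold generated by countably many analytic actions of Lie groups, for instance by the flows of countably many complete analytic vector fields;
\item the direct limit of any sequence of Lie groups and continuous injective homomorphisms.
\end{enumerate}
\end{icor}

Our second result concerns Ulam's original setting. Recall that a group topology is \emph{non-Archimedean} if the open subgroups form a base at the identity. A group is countably representable if and only if it admits a second countable Hausdorff non-Archimedean group topology. Thus~\cite{MT} provides such a topology for each Lie group separately. We show that these topologies can be chosen compatibly with all homomorphisms, and by one formula.

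\begin{ithm}\label{thm:functor}
One can assign to every locally compact second countable group $G$ a second countable Hausdorff non-Archimedean group topology $\tau_G$, in such a way that every continuous homomorphism $G\to G'$ is also continuous from $\tau_G$ to $\tau_{G'}$. Moreover:
\begin{enumerate}[label=\normalfont(\roman*)]
\item if $G$ is totally disconnected, then $\tau_G$ is its original topology;
\item there is a decreasing sequence of non-unital subrings $I_n\se\RR$ such that, for \emph{every} Lie group $G$ and every basis $E_1,\ldots,E_d$ of its Lie algebra, the subgroups
\[
V_n(G)=\big\langle \exp(I_nE_1+\cdots+I_nE_d)\big\rangle
\]
form a base of $\tau_G$ at the identity.
\end{enumerate}
\end{ithm}

Passing to completions, we obtain a functor from locally compact second countable groups to closed subgroups of $\Sym(\NN)$ (see~\cite[\S1.5]{BK}), together with a natural embedding of each group into its image. The countability requirement is essential to the statement: declaring all subgroups of countable index open is functorial as well, but already for $\RR$ that topology is not first countable.

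Finally, Corollary~\ref{cor:examples}(i) is sharp in two ways: the curves must be countable in number, and analytic rather than smooth. Let $\Heis(\ell^2)$ be the real Hilbert space $\ell^2\times\ell^2\times\RR$ with the group law
\[
(x,y,s)(x',y',s')=(x+x',\,y+y',\,s+s'+\langle x,y'\rangle).
\]
This is a two-step nilpotent, separable Banach--Lie group.

\begin{ithm}\label{thm:sharp}
The center of $\Heis(\ell^2)$ acts trivially in every action of $\Heis(\ell^2)$ on a countable set. Furthermore, there is a $C^\infty$ curve in $\Heis(\ell^2)$ that generates a subgroup which is not countably representable.
\end{ithm}

Nilpotent groups of size continuum that are not countably representable were found by McKenzie~\cite{McKenzie} and Churkin~\cite{Churkin}, but these embed in no separable Hausdorff group, as shown in~\cite{Monod}. We are not aware of an earlier example that is both nilpotent and Polish.

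\subsection{Strategy of the proof}
Linear groups were treated by Thomas~\cite[\S2]{Thomas}, and again in~\cite{Kallman} and~\cite{EC}, by identifying the complex numbers with a field of Puiseux series. Monod~\cite{Monod} settled the nilpotent case, and Conversano--Monod~\cite{CM} reduced the problem to simple Lie groups. For those, Monod and Thom construct a subring of countable index in $\RR$ that can be deformed onto a countable field~\cite[Theorem~3]{MT}, and use it to split a central extension. These arguments all rest on matrices and valuations. Neither is available for a group generated by flows. Nor does an abstract field isomorphism give the control over the exponential map that Theorem~\ref{thm:functor} demands.

We shall work directly in the group and prove the following structural statement.

\begin{ithm}\label{thm:retract}
Let $G$ be an analytically generated group and $\Lambda<G$ a countable subgroup. There are subgroups of countable index
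\[
\cdots\se U_1\se U_0\se H_0\se H_1\se\cdots\qquad\text{with}\qquad \bigcap_n U_n=1,\quad \bigcup_n H_n=G,
\]
such that $H_n=U_n\rtimes\Lambda_n$ for a countable subgroup $\Lambda_n$ containing $\Lambda$. In particular, $\Lambda$ is a retract of a subgroup of countable index.
\end{ithm}

\noindent
(For linear groups, the last sentence can also be extracted from~\cite[Theorem~3]{MT}.)

\medskip

The starting point is taken from~\cite{MT}. One writes every element as an analytic function of finitely many independent real parameters, and observes that relations survive when the parameters move. In~\cite{MT} the parameters form a transcendence basis, and the persistence of relations is credited there to Parusi\'nski--Rond~\cite{PR}. Our relations need not be algebraic, so we use independence with respect to a countable family of analytic functions, in the spirit of Wilkie~\cite{Wilkie}.

Next, we cut the line into cells of length $2^{-n}$ and merge all parameters lying in the same cell. (Transcendence bases and small boxes are used in a related way in Schmerl's countable partitions of Euclidean space~\cite{Schmerl}.) On the subgroup $G_n$ of elements whose defining function is available on whole cells, merging is a retraction onto a countable group. Its kernel $N_n$ has countable index in $G_n$, but there is no reason for $G_n$ to have countable index in $G$.

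The corresponding difficulty is overcome in~\cite{MT} by extending each partial map with the help of a Puiseux valuation, and then intersecting. We extend nothing, and take instead the \emph{product} $N_nN_{n+1}N_{n+2}\cdots$, as for the ``bamboo-shoot'' neighbourhoods of direct limits~\cite{TSH}. This product has countable index for formal reasons. What has to be shown is that it does not collapse. This holds because merging in small cells and then in large ones is the same as merging in the large ones at once.

The proof of Theorem~\ref{thm:retract} uses no structure theory and no previous case of Ulam's problem.

\subsection*{AI disclosure:} This article, including its proofs, was written by an AI system (Claude). It has not been refereed.

\section{Proof of Theorem \texorpdfstring{\ref{thm:retract}}{\getrefnumber{thm:retract}}}\label{sec:retract}
\subsection{Generic parameters}\label{sec:generic}
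A \emph{domain} is a non-empty connected open subset of some $\RR^q$, where $q=0$ is allowed. A \emph{rational box} is a product of bounded open intervals with rational endpoints. For the identity theorem and the analytic implicit function theorem, see~\cite{KP}.

\begin{lem}\label{lem:admissible}
Let countably many analytic functions on domains be given. One can select on every domain a countable set of analytic functions, called \textbf{admissible}, so that the given functions are admissible and the following hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\Omega'\se\Omega$ are domains, an analytic function on $\Omega$ is admissible if and only if its restriction to $\Omega'$ is.
\item Polynomials over $\QQ$ are admissible, and so are the partial derivatives of admissible functions.
\item If $f$ is admissible on $\Omega$ and $g\colon\Omega'\to\Omega$ has admissible coordinates, then $f\circ g$ is admissible.
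\item Let $f$ be admissible on a domain of $\RR^{q+1}$ and let $g$ be analytic on a domain of $\RR^q$. If $f$ vanishes on the graph of $g$ and $\partial_{q+1}f$ vanishes nowhere on it, then $g$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Consider at first only functions on rational boxes. Start from the restrictions of the given functions and of the polynomials over $\QQ$. Close this collection under restriction, under analytic continuation to a larger rational box, and under the operations (b)--(d).

Each operation produces only countably many functions from finitely many. For continuation, this is the identity theorem. In~(d), the function $g$ on a given box is determined by its value at the center $z_0$, and this value is one of the countably many simple zeros of $f(z_0,\cdot)$. We therefore obtain a countable collection.

Declare an analytic function on a domain admissible if its restriction to one rational box belongs to the collection. The same then holds for every rational box in the domain, since any two are joined by a chain of overlapping ones. Thus (a) holds, and (b)--(d) can be checked on small boxes. By the identity theorem, each domain carries only countably many admissible functions.
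\end{proof}

Sums and products of admissible functions are admissible by (b) and (c). A map to $\RR^k$ is called admissible if its coordinates are.

\begin{defi}
A set $T\se\RR$ is \textbf{generic} if every admissible function that vanishes at a point whose coordinates are distinct elements of $T$ vanishes identically.
\end{defi}

The empty set is generic, and Zorn's lemma provides a maximal generic set $T$, which we fix. It contains no rational number, by~(b).

\begin{lem}\label{lem:span}
Every real number is the value of an admissible function at a point whose coordinates are distinct elements of $T$.
\end{lem}

\begin{proof}
This is clear for elements of $T$, so let $x\notin T$. By maximality, some non-zero admissible function $f$ vanishes at a point with distinct coordinates in $T\cup\{x\}$. Since $T$ is generic, $x$ is one of these coordinates. After permuting the variables and restricting $f$, we can assume that the point is $(t,x)$ and that $f$ is defined on a rational box $B\times J$.

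The function $f(t,\cdot)$ is not identically zero on $J$. Otherwise, for every rational $y\in J$, the admissible function $f(\cdot,y)$ would vanish at $t$ and hence on $B$, which would force $f=0$. Therefore $f(t,\cdot)$ has a zero of finite order $k\geq1$ at $x$. The implicit function theorem, applied to the $(k-1)$-th derivative of $f$ in the last variable, gives an analytic function $g$ near $t$ with $g(t)=x$. It is admissible by (b) and~(d).
\end{proof}

\subsection{Merging the parameters}\label{sec:merge}
Let $G$ and $\Lambda$ be as in Theorem~\ref{thm:retract}. Using countable atlases, we assume that every $M_i$ is a domain. We also add to the family $(p_i)$ one map $\RR^0\to G$ for each element of $\Lambda$. The new relation sets are obtained from old ones by freezing some variables, so they are analytic.

There are countably many relation sets. The ambient space of each is covered by countably many rational boxes on which the set is defined by analytic equations. On each box countably many equations suffice, because the complement of the set is Lindel\"of. We apply Section~\ref{sec:generic} with all these equations as the given functions.

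A \textbf{plot} on a domain $\Omega$ is a map $\fhi\colon\Omega\to G$ of the form
\[
\fhi(z)=p_{i_1}(f_1(z))^{\epsilon_1}\cdots p_{i_k}(f_k(z))^{\epsilon_k}
\]
with admissible maps $f_j\colon\Omega\to M_{i_j}$. The plots on $\Omega$ form a countable group under pointwise multiplication. Precomposing a plot with an admissible map gives a plot.

\begin{lem}\label{lem:plot}
A plot that takes the value $1$ at a point whose coordinates are distinct elements of $T$ is identically $1$.
\end{lem}

\begin{proof}
Let $t$ be the point and write $f=(f_1,\ldots,f_k)$. The set $\fhi^{-1}(1)$ is the pre-image under $f$ of a relation set, so it is analytic. Near $f(t)$, the relation set is defined by admissible equations $h=0$. Each $h\circ f$ is admissible on a fixed domain around $t$ and vanishes at $t$, hence on that domain. Thus $\fhi^{-1}(1)$ has non-empty interior. By the identity theorem, the interior of an analytic subset is closed in $\Omega$. Since $\Omega$ is connected, the lemma follows.
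\end{proof}

The \emph{cells of level $n$} are the closed intervals $[j2^{-n},(j+1)2^{-n}]$ with $j$ an integer. Each $t\in T$ is irrational and hence lies in a unique cell $J_n(t)$ of level $n$. Define
\[
B_n=\big\{z\colon T\to\RR \;:\; z(t)\in J_n(t)\text{ for all }t\in T\big\}.
\]
These convex sets decrease with $n$ and contain the inclusion map $\iota\colon T\to\RR$.

Choose a representative in $T$ for every cell that meets $T$, and let $\rho_n(t)\in T$ be the representative of $J_n(t)$. Then $\rho_n$ is a point of $B_n$, and it has countable range. For $m\geq n$ we have $J_n(\rho_m(t))=J_n(t)$, and therefore
\begin{equation}\label{eq:rho}
z\circ\rho_m\in B_n\quad\text{for all }z\in B_n,\qquad\qquad \rho_n\circ\rho_m=\rho_n .
\end{equation}

Let $\sP_n$ be the set of maps $B_n\to G$ of the form
\begin{equation}\label{eq:Phi}
\Phi(z)=\fhi\big(z(t_1),\ldots,z(t_q)\big),
\end{equation}
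where $t_1,\ldots,t_q\in T$ are distinct and $\fhi$ is a plot on a domain containing the compact set $J_n(t_1)\times\cdots\times J_n(t_q)$. This domain can always be shrunk to a rational box. Adding dummy variables, we see that $\sP_n$ is a group. Moreover, if $\Phi\in\sP_n$ and $m\geq n$, then $z\mapsto\Phi(z\circ\rho_m)$ is again in $\sP_n$. Indeed, it is obtained by precomposing $\fhi$ with a linear map that repeats coordinates.

By Lemma~\ref{lem:plot}, the homomorphism $\Phi\mapsto\Phi(\iota)$ is injective on $\sP_n$. We denote its image by $G_n<G$. For $g\in G_n$, let $\hat g$ be the unique element of $\sP_n$ with $\hat g(\iota)=g$. Restriction maps $\sP_n$ to $\sP_{n+1}$, so that $G_n\se G_{n+1}$ and the notation $\hat g$ is consistent. Finally, we set
\[
r_n(g)=\hat g(\rho_n)\qquad(g\in G_n).
\]

\begin{defi}\label{def:tower}
A \textbf{tower of retractions} on a group $G$ is an increasing sequence of subgroups $G_n$ with union $G$, together with endomorphisms $r_n$ of $G_n$, such that:
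\begin{enumerate}[label=\normalfont(\roman*)]
\item $r_n(G_n)$ is countable;
\item for $m\geq n$, we have $r_m(G_n)\se G_n$ and $r_n\circ r_m=r_n$ on $G_n$;
\item if $g\neq1$, then $r_m(g)\neq1$ for all large $m$.
\end{enumerate}
\end{defi}

The case $m=n$ of (ii) says that $r_n$ is idempotent.

\begin{lem}\label{lem:tower}
The pairs $(G_n,r_n)$ constructed above form a tower of retractions, and every $r_n$ fixes $\Lambda$ pointwise.
\end{lem}

\begin{proof}
Let $x\in M_i$. By Lemma~\ref{lem:span}, we have $x=f(t_1,\ldots,t_q)$ for distinct $t_j\in T$ and an admissible map $f$ from a neighbourhood of $(t_1,\ldots,t_q)$ to $M_i$. For large $n$, this neighbourhood contains $J_n(t_1)\times\cdots\times J_n(t_q)$, so that $p_i(x)\in G_n$. Hence $G=\bigcup_nG_n$. The elements of $\Lambda$ are given by constant plots, so they lie in $G_0$ and are fixed by all $r_n$.

Each $r_n$ is a homomorphism. Its values are values of plots on rational boxes at points with coordinates in the countable set $\rho_n(T)$. This gives~(i).

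Let $g\in G_n$ and $m\geq n$. The map $z\mapsto\hat g(z\circ\rho_m)$ belongs to $\sP_n$ and takes the value $r_m(g)$ at $\iota$. Thus $r_m(g)\in G_n$ and
\begin{equation}\label{eq:hat}
\wh{r_m(g)}(z)=\hat g(z\circ\rho_m)\qquad(z\in B_n).
\end{equation}
Taking $z=\rho_n$ and using~\eqref{eq:rho}, we obtain $r_n(r_m(g))=r_n(g)$. This is~(ii).

For (iii), let $g\neq1$ and write $\hat g$ as in~\eqref{eq:Phi}, so that $\fhi$ is not identically $1$. For large $m$, the points $\rho_m(t_1),\ldots,\rho_m(t_q)$ are distinct elements of $T$. Lemma~\ref{lem:plot} then shows that $r_m(g)\neq1$.
\end{proof}

\subsection{Multiplying the kernels}
The last step is pure group theory.

\begin{lem}\label{lem:glue}
Let $(G_n,r_n)$ be a tower of retractions on $G$. Put $N_n=\ker r_n$, and let $U_n$ be the subgroup generated by all $N_m$ with $m\geq n$. Then $U_n$ has countable index in $G$, it is normalized by $G_n$, and
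\[
U_n\cap G_n=N_n,\qquad \bigcap_nU_n=1.
\]
The groups $H_n=G_nU_n$ increase with $n$, and $H_n=U_n\rtimes r_n(G_n)$.
\end{lem}

\begin{proof}
The group $G_n$ normalizes $N_m$ for every $m\geq n$. Therefore it normalizes $U_n$, and $U_n$ is the increasing union of the subgroups $N_nN_{n+1}\cdots N_m$. For $m\geq n$, the image of $G_m$ in $G/U_n$ is a quotient of the countable set $G_m/N_m$. These images exhaust $G/U_n$, which is thus countable.

Let $g\in G_n$ belong to $N_n\cdots N_m$ with $m>n$. Write $g=uv$ with $u\in N_n\cdots N_{m-1}$ and $v\in N_m$. Then $v=u^{-1}g$ lies in $G_{m-1}$, and condition~(ii) gives
\[
r_{m-1}(v)=r_{m-1}(r_m(v))=1 .
\]
Hence $v\in N_{m-1}$ and $g\in N_n\cdots N_{m-1}$. By descending induction, $g\in N_n$. This proves $U_n\cap G_n=N_n$.

If $g\neq1$, then for large $n$ we have $g\in G_n\setminus N_n$ by~(iii), and so $g\notin U_n$.

Since $r_n$ is idempotent, $G_n=N_n\rtimes r_n(G_n)$. Together with $U_n\cap G_n=N_n$, this gives $H_n=U_n\rtimes r_n(G_n)$. Finally, $U_n=N_nU_{n+1}$ implies $H_n=G_nU_{n+1}\se H_{n+1}$.
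\end{proof}

Theorem~\ref{thm:retract} follows from Lemmas~\ref{lem:tower} and~\ref{lem:glue} with $\Lambda_n=r_n(G_n)$. The subgroup $U_0\rtimes\Lambda$ has countable index and retracts onto $\Lambda$.\qed

\begin{rem}
The construction also yields a deformation like the one in~\cite{MT}. Suppose that $G$ is a topological group and that the maps $p_i$ are continuous. Extend $r_n$ to the retraction of $H_n$ with kernel $U_n$. Since $H_n=G_nU_{n+1}$, we have $r_{n+1}(H_n)\se G_n$ and $r_nr_{n+1}=r_n$ on $H_n$. The homomorphisms
\[
f_{n+s}\colon H_0\longrightarrow G,\qquad f_{n+s}(h)=\wh{r_{n+1}(h)}\big((1-s)\rho_n+s\iota\big)\qquad(0\leq s\leq1)
\]
therefore connect $r_n$ to $r_{n+1}$. For $h\in H_0\cap G_n$, formula~\eqref{eq:hat} gives $f_{n+s}(h)=\hat h((1-s)\rho_n+s\rho_{n+1})$, which tends to $h$ as $n\to\infty$, uniformly in $s$. Thus the inclusion of $U_0$ in $G$ is joined to the trivial homomorphism by a pointwise continuous path of homomorphisms. For adjoint semisimple groups, such a path is the input of the cohomological vanishing in~\cite[Theorem~3.3]{MT}.
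\end{rem}

\section{Proof of Theorem \texorpdfstring{\ref{thm:main}}{\getrefnumber{thm:main}}}
Let $\Lambda<G$ be a countable subgroup acting on a countable set $X$, and let $U_n$ be given by Theorem~\ref{thm:retract}. The action of $G$ on the countable set $\bigsqcup_nG/U_n$ is faithful.

Let $H=U_0\rtimes\Lambda$ act on $X$ through its quotient $\Lambda$. The induced $G$-set $G\times_HX$ is countable because $H$ has countable index, and $x\mapsto[1,x]$ is a $\Lambda$-equivariant injection of $X$ into it. The disjoint union of these two $G$-sets is as required.\qed

\medskip

To handle quotients, we record an elementary observation.

\begin{lem}\label{lem:closed}
Let $(U_n)$ be a decreasing sequence of subgroups of a group, with trivial intersection. If a subgroup $\Lambda$ meets some $U_k$ trivially, then $\bigcap_nU_n\Lambda=\Lambda$.
\end{lem}

\begin{proof}
Suppose $g=u_n\lambda_n$ with $u_n\in U_n$ and $\lambda_n\in\Lambda$ for all $n\geq k$. Then $u_n^{-1}u_k=\lambda_n\lambda_k^{-1}$ lies in $U_k\cap\Lambda=1$. So $u_k=u_n$ for all $n\geq k$, whence $u_k=1$.
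\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
If $G$ is analytically generated and $\Lambda$ is a countable normal subgroup, then Theorem~\ref{thm:retract} and Lemma~\ref{lem:closed} show that $G/\Lambda$ acts faithfully on $\bigsqcup_nG/U_n\Lambda$. It remains to check that the three kinds of groups are analytically generated. Write $w(x)=p_{i_1}(x_1)^{\epsilon_1}\cdots p_{i_k}(x_k)^{\epsilon_k}$ and $Z=w^{-1}(1)$. In each case $Z$ is closed, so we need equations only near a point $x_0\in Z$.

In (i), the $p_i$ are the given curves and $w$ is an analytic map to the Banach--Lie group. We obtain equations by composing $w$ with a chart centered at $1$ and with the continuous linear forms on the model space.

In (ii), the $p_i$ are the homomorphisms from the acting Lie groups to the diffeomorphism group of the manifold $M$. The map $(x,y)\mapsto w(x)y$ is analytic. Choose a chart $\kappa$ on an open set $W\se M$, a non-empty open set $W'\se W$ and a neighbourhood $\Omega$ of $x_0$ with $w(\Omega)W'\se W$. Since $M$ is connected, an analytic diffeomorphism fixing $W'$ pointwise is the identity. Thus $Z\cap\Omega$ is defined by the equations $\kappa(w(x)y)=\kappa(y)$, where $y\in W'$.

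In (iii), the $p_i$ are the inclusions of the terms of the sequence. Continuous homomorphisms of Lie groups are analytic, so $w$ is an analytic map to one of the terms.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:functor}}{\getrefnumber{thm:functor}}}
Theorem~\ref{thm:retract} cannot simply be applied to each group in turn, because the generic set would then depend on the group. We shall use one generic set for all Lie groups. The finitely many parameters describing a given group will be kept still while the others move.

We use two classical facts on a connected Lie group (see~\cite{HN}): its fundamental group is finitely generated, and its Lie algebra embeds in some matrix algebra $\Mat_N(\RR)$ (Ado's theorem). We write $\exp$ for the exponential map of a Lie group and $e^X$ for the matrix exponential.

\subsection{The subrings}
Apply Section~\ref{sec:generic} to the following functions, for all $N$: the entries of $X\mapsto e^X$ on $\Mat_N(\RR)$, and the entries of the matrix logarithm on the ball $\|A-\Id\|<1$ of the operator norm. This fixes the admissible functions and the set $T$ for the whole section.

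Now carry out the construction of Section~\ref{sec:merge} for the group $(\RR,+)$, with the admissible functions as plots. Lemma~\ref{lem:plot} holds in this case by the definition of genericity. We obtain a tower of retractions on $\RR$, which we denote by $(C_n,r_n)$. Each $x\in C_n$ has an extension $\hat x\colon B_n\to\RR$. This is a continuous function of finitely many coordinates, each ranging over a compact interval, so it is bounded.

Lemma~\ref{lem:admissible}(c) gives the following rule. Let $F$ be admissible on a domain $\Omega\se\RR^k$, and let $x_1,\ldots,x_k\in C_n$ be such that $(\hat x_1,\ldots,\hat x_k)$ maps $B_n$ into $\Omega$. Then
\begin{equation}\label{eq:rule}
y=F(x_1,\ldots,x_k)\in C_n,\qquad \hat y=F(\hat x_1,\ldots,\hat x_k),\qquad r_n(y)=F(r_nx_1,\ldots,r_nx_k).
\end{equation}
In particular, $C_n$ is a $\QQ$-subalgebra of $\RR$ and $r_n$ is a ring endomorphism.

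Let $K_n$ be the ideal $\ker r_n$ of $C_n$. By~\eqref{eq:hat}, we have $x\in K_n$ if and only if $\hat x$ vanishes on $\{z\circ\rho_n:z\in B_n\}$. This set consists of those $z\in B_n$ for which $z(t)$ depends only on $J_n(t)$. Consequently, \emph{$K_n$ does not depend on the choice of the representatives $\rho_n$}. We define
\[
I_n=\sum_{m\geq n}K_m .
\]
Since $C_jK_m\se K_m$ for $j\leq m$, this is a non-unital subring of $\RR$ and $C_nI_n\se I_n$.

For every Lie group $G$, choose a basis $E_1,\ldots,E_d$ of its Lie algebra and define $V_n(G)$ as in Theorem~\ref{thm:functor}.

\begin{lem}\label{lem:natural}
Let $f\colon G\to G'$ be a continuous homomorphism of Lie groups. For any choice of bases, $f(V_n(G))\se V_n(G')$ holds for all large $n$.
\end{lem}

\begin{proof}
We have $f\circ\exp=\exp\circ\,df$. For large $n$, the matrix of $df$ has entries in $C_n$, and $C_nI_n\se I_n$.
\end{proof}

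\subsection{Lie groups}
The main point is the following.

\begin{prop}\label{prop:V}
For every Lie group $G$, the subgroups $V_n(G)$ have countable index and trivial intersection.
\end{prop}

\begin{proof}
We can assume $G$ connected. Then $G=\wt G/Z$, where $\wt G$ is simply connected and $Z$ is a finitely generated discrete central subgroup. The group $V_n(G)$ is the image of $V_n(\wt G)$. By Lemma~\ref{lem:closed}, it suffices to prove the proposition for $\wt G$ and to show that $V_n(\wt G)\cap Z=1$ for large $n$.

We change notation accordingly: $G$ is simply connected, $Z<G$ is finitely generated, and $V_n=V_n(G)$. Realize the Lie algebra $\fg$ inside $\Mat_N(\RR)$. The inclusion integrates to a homomorphism $\pi\colon G\to\GL_N(\RR)$ with discrete kernel, and $\pi(\exp X)=e^X$.

\smallskip
\emph{Step 1: freezing the constants.} Choose linear forms $\lambda_i$ on $\Mat_N(\RR)$ with $\lambda_i(E_j)=\delta_{ij}$. Write each of finitely many generators of $Z$ as a product of elements $\exp X$. We call \emph{constants} the entries of these matrices $X$, the entries of the $E_i$, and the coefficients of the $\lambda_i$.

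There are finitely many constants. Hence there are $n_0$ and a finite set $S\se T$ such that every constant $c$ lies in $C_{n_0}$ and $\hat c(z)$ depends only on $z|_S$. Increasing $n_0$, we assume that the points of $S$ lie in distinct cells of level $n_0$. Since the ideals $K_n$ do not depend on the representatives, we may choose $\rho_n$ to fix $S$ pointwise for all $n\geq n_0$. From now on all indices are at least $n_0$.

The convex set
\[
B'_n=\{z\in B_n: z(t)=t\text{ for all }t\in S\}
\]
contains $\iota$ and every $\rho_m$ with $m\geq n$. On this set, $\hat c=c$ for every constant $c$. Put
\begin{align*}
\fg_n&=C_nE_1+\cdots+C_nE_d=\fg\cap\Mat_N(C_n),\\
\fk_n&=K_nE_1+\cdots+K_nE_d=\fg\cap\Mat_N(K_n).
\end{align*}
The equalities on the right hold because the constants lie in $C_n$. We apply the hat and $r_n$ to matrices entry by entry. If $X=\sum x_iE_i\in\fg_n$ and $z\in B'_n$, then $\hat X(z)=\sum\hat x_i(z)E_i$ belongs to $\fg$. In particular, $r_m(\fg_n)\se\fg_n$ for $m\geq n$.

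\smallskip
\emph{Step 2: a tower on $G$.} Let $G_n$ be the subgroup generated by $\exp\fg_n$. We claim that $\exp X\mapsto\exp(r_nX)$ extends to an endomorphism of $G_n$. Consider a relation $\exp X_1\cdots\exp X_k=1$ with $X_j\in\fg_n$. Applying $\pi$ and~\eqref{eq:rule}, we find $e^{\hat X_1}\cdots e^{\hat X_k}=\Id$ on all of $B_n$. The points $z_s=(1-s)\iota+s\rho_n$ lie in $B'_n$ for $0\leq s\leq 1$, so that
\[
s\longmapsto\exp\hat X_1(z_s)\cdots\exp\hat X_k(z_s)
\]
is a continuous path in $\ker\pi$ starting at $1$. This path is constant, and $s=1$ gives $\exp(r_nX_1)\cdots\exp(r_nX_k)=1$. The claim follows, and we call this endomorphism $r_n$ as well.

The groups $G_n$ exhaust $G$ because $G$ is generated by $\exp\fg$. Conditions (i) and (ii) of Definition~\ref{def:tower} can be checked on generators, where they follow from the case of $\RR$. For~(iii), note that $\rho_m\to\iota$ pointwise. Hence $r_mX\to X$ for all $X\in\fg$, and $r_m(g)\to g$ in the Lie topology for all $g\in G$.

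We thus have a tower of retractions, and Lemma~\ref{lem:glue} provides groups $N_n$ and $U_n$. By the choice of the constants, $Z$ lies in $G_n$ and is fixed pointwise by $r_n$. Therefore $U_n\cap Z=1$. It only remains to prove that $U_n=V_n$.

\smallskip
\emph{Step 3: $N_m$ is generated by $\exp\fk_m$.} Let $L_m\se N_m$ be the subgroup generated by $\exp\fk_m$. If $X\in\fg_m$ and $Y\in\fk_m$, then $e^{\pm X}$ has entries in $C_m$, so $e^XYe^{-X}$ lies in $\fg\cap\Mat_N(K_m)=\fk_m$. Thus $L_m$ is normal in $G_m$.

Let $X\in\fg_m$ and $X'=r_mX$. The functions $\hat X$ and $\hat X'$ are bounded. For a large integer $k$, we therefore have $\|e^{\hat X/k}e^{-\hat X'/k}-\Id\|<1$ throughout $B_m$. By~\eqref{eq:rule}, the matrix
\[
Y=\log\big(e^{X/k}e^{-X'/k}\big)
\]
has entries in $C_m$, and $r_mY=\log(e^{X'/k}e^{-X'/k})=0$. If $k$ is large enough, $\exp(X/k)\exp(-X'/k)$ is the exponential of an element of $\fg$ close to $0$. Applying $\pi$ shows that this element is $Y$. Hence $Y\in\fk_m$, and $\exp(X/k)$ is congruent to $\exp(X'/k)$ modulo $L_m$.

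Taking $k$-th powers, we get $\exp X\equiv\exp X'$. It follows that $g\equiv r_m(g)$ modulo $L_m$ for all $g\in G_m$, and so $N_m=L_m$.

\smallskip
\emph{Step 4: conclusion.} Step~3 gives $U_n\se V_n$. Conversely, an element of $\sum_iI_nE_i$ can be written as $X=X_n+\cdots+X_m$ with $X_j\in\fk_j$. The elements $\exp X$ and $\exp(X-X_m)$ of $G_m$ have the same image under $r_m$, so they differ by an element of $N_m$. By induction on $m$, we obtain $\exp X\in U_n$.
\end{proof}

By Lemma~\ref{lem:natural} for inner automorphisms, the subgroups $V_n(G)$ form a base at the identity for a group topology $\tau_G$. It is Hausdorff and second countable by Proposition~\ref{prop:V}. Lemma~\ref{lem:natural} also shows that $\tau_G$ is independent of the basis, and that continuous homomorphisms are continuous for these topologies. This proves Theorem~\ref{thm:functor} for Lie groups.

\subsection{Locally compact groups}
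Let $G$ be locally compact and second countable. Let $\sU(G)$ be the collection of all subgroups $f^{-1}(V)$, where $f\colon O\to L$ is a continuous homomorphism from an open subgroup $O<G$ to a Lie group, and $V<L$ is a $\tau_L$-open subgroup.

These subgroups have countable index. The collection is stable under finite intersections, by taking products of Lie groups. It is also stable under pull-back by continuous homomorphisms, in particular under conjugation. It therefore defines a non-Archimedean group topology $\tau_G$, and this assignment is functorial. For a Lie group we recover the previous topology, since then $V_n(O)=V_n(G)$ and Lemma~\ref{lem:natural} applies to $f$.

We now use the Gleason--Yamabe theorem~\cite[\S4.6]{MZ}: there is an open subgroup $O_1<G$ in which every identity neighbourhood contains a compact normal subgroup with Lie quotient. Choose such subgroups $Q_j\lhd O_1$ so that every identity neighbourhood contains one of them, and let $q_j\colon O_1\to L_j=O_1/Q_j$ be the quotient maps. The countably many subgroups $q_j^{-1}(V_n(L_j))$ belong to $\sU(G)$ and have trivial intersection.

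We check that they form a base. Let $f\colon O\to L$ and $V$ be as above. Some identity neighbourhood of $L$ contains no non-trivial subgroup, so some $Q_j$ lies in $\ker f$. Then $f$ induces a continuous homomorphism on the open subgroup $(O\cap O_1)/Q_j$ of $L_j$. By Lemma~\ref{lem:natural}, $f^{-1}(V)$ contains $q_j^{-1}(V_n(L_j))$ for large $n$. Thus $\tau_G$ is Hausdorff and second countable.

If $G$ is totally disconnected, then its compact open subgroups form a base at the identity by van Dantzig's theorem. They belong to $\sU(G)$, as one sees by taking $L$ trivial. Conversely, every $f$ as above has an open kernel, again because $L$ has no small subgroups. Hence $\tau_G$ is the original topology.\qed

\section{Proof of Theorem \texorpdfstring{\ref{thm:sharp}}{\getrefnumber{thm:sharp}}}
Let $\Delta\se[0,1]$ be the middle-third Cantor set. We first construct a $C^\infty$ curve $c\colon\RR\to\ell^2$, vanishing outside $(-1,2)$, such that
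\begin{equation}\label{eq:cantor}
\|c(\alpha)-c(\beta)\|^{-2}\in\NN\qquad\text{for all distinct }\alpha,\beta\in\Delta .
\end{equation}
For $n\geq1$, let $\mathscr J_n$ be the set of the $2^n$ intervals of length $3^{-n}$ in the $n$-th stage of the construction of $\Delta$. Their mutual distances are at least $3^{-n}$. Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and is supported in $[-1/3,4/3]$. Let $\chi_J$ be its affine rescaling from $[0,1]$ to $J\in\mathscr J_n$. For fixed $n$, the $\chi_J$ have disjoint supports.

Choose an orthonormal family $(v_J)$ indexed by $\bigcup_n\mathscr J_n$, and set
\[
c(u)=\sum_{n\geq1}\varepsilon_n\sum_{J\in\mathscr J_n}\chi_J(u)\,v_J,\qquad\text{where }\varepsilon_n>0,\quad 2\varepsilon_n^2=\frac1{n!}-\frac1{(n+1)!}.
\]
The $k$-th derivative of the $n$-th term has norm at most $\varepsilon_n3^{nk}\sup|\chi^{(k)}|$. This is summable in $n$, so $c$ is smooth. If $n$ is the first stage at which $\alpha,\beta\in\Delta$ lie in different intervals, then
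\[
\|c(\alpha)-c(\beta)\|^2=\sum_{m\geq n}2\varepsilon_m^2=\frac1{n!},
\]
which proves~\eqref{eq:cantor}.

We conclude with a variant of Churkin's pigeonhole argument, presented in~\cite[\S5]{Monod}. Fix $s\in\RR$ and put
\[
a_\alpha=(c(\alpha),0,0),\qquad b_\alpha=(0,s\,c(\alpha),0)\qquad(\alpha\in\Delta).
\]
Let a subgroup of $\Heis(\ell^2)$ containing these elements act on a countable set, and let $x$ be a point of that set. Since $\Delta$ is uncountable, there are $\alpha\neq\beta$ with $a_\alpha x=a_\beta x$ and $b_\alpha x=b_\beta x$. Then $x$ is fixed by the commutator
\[
\big[a_\beta^{-1}a_\alpha,\;b_\beta^{-1}b_\alpha\big]=\big(0,\,0,\,s\|c(\alpha)-c(\beta)\|^2\big).
\]
By~\eqref{eq:cantor}, the element $(0,0,s)$ is a power of this commutator. It therefore belongs to the subgroup and fixes every point $x$.

As $s$ is arbitrary, the first statement follows. For the second, take $s=1$ and consider the smooth curve $\gamma(u)=(c(u),c(u-2),0)$. For $\alpha\in\Delta$ we have $\gamma(\alpha)=a_\alpha$ and $\gamma(\alpha+2)=b_\alpha$. Hence the subgroup generated by $\gamma$ contains $(0,0,1)$, and this element acts trivially on every countable set on which the subgroup acts.\qed

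\section*{Acknowledgments}
This work owes its question and its starting point to~\cite{MT}: the idea of moving independent parameters in shrinking neighbourhoods, so that each element is under control at all late stages, comes from there. The tower of retractions of Lemmas~\ref{lem:tower} and~\ref{lem:glue}, and its uniform version for all Lie groups in Proposition~\ref{prop:V}, are new to the best of our knowledge.

\end{document}
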